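\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\word}{word}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\ti}{\tilde}

\title{A short proof of the Franks--Handel structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Franks and Handel on the maximal invariant annuli of an area preserving map of $S^2$ with zero entropy. The proof works for all orientation preserving homeomorphisms without wandering points. Entropy is used once, in a count of words in two letters associated to one leaf of a transverse foliation and one fixed point. As an application we recover the results of Franks and Handel on the continuity and the level sets of the rotation number.
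\end{abstract}

\section{Introduction and Statement of Results}

The closed orbits of an area preserving flow on $S^2$ fill disjoint open annuli, and every other orbit tends to the set of rest points. Franks and Handel \cite{FH} discovered that this picture persists for area preserving diffeomorphisms with zero entropy. Our purpose is to give a short proof of their theorem. We work in the following setting.

\medskip
\noindent{\bf Standing Hypothesis:} {\em $f:S^2\to S^2$ is an orientation preserving homeomorphism with zero topological entropy and no wandering points.}
\medskip

By Poincar\'e recurrence this includes the maps of \cite{FH}. Their assumptions on smoothness, order and periodic points are not needed. Write $\M=S^2\setminus\Fix(f)$. A set is {\em free} if it is disjoint from its image, and a {\em free disk} is a free open topological disk.

\begin{defn}[\cite{FH}]
The set $\W_0$ of {\em free disk recurrent} points consists of those $x$ for which some free disk contains $x$ and $f^n(x)$ for some $n>0$. For a component $W$ of $\W_0$ put $U_W=\Int(\overline W\cap\M)$. The union $\W$ of the sets $U_W$ is the set of {\em weakly free disk recurrent} points.
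\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{FH}}]\label{main}
There is a countable family $\cA$ of pairwise disjoint invariant open annuli in $\M$ with the following properties.
\begin{enumerate}
\item The union of the elements of $\cA$ is $\W$.
\item The elements of $\cA$ are exactly the maximal invariant open annuli in $\M$.
\item For $z\notin\W$, the limit sets $\omega(z)$ and $\alpha(z)$ lie in single components $F_+(z)$ and $F_-(z)$ of $\Fix(f)$.
\item For $U\in\cA$, both $F_+$ and $F_-$ are constant on each component of the frontier of $U$ in $\M$.
\end{enumerate}
\end{thm}

The original proof combines a normal form relative to $\Fix(f)$, homotopy Brouwer theory and Yomdin's theorem. The closest work to ours is the second proof, by Le Calvez and Tal \cite[Theorem M and Section 7]{LT}, who extended the theorem to the present setting. They start from Le Calvez's transverse foliations and develop a forcing theory, including a general entropy criterion and a Poincar\'e--Bendixson theorem for transverse paths. The criterion is strengthened to a horseshoe theorem in \cite{LT2}.

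We too start from the existence of transverse foliations (Theorem~\ref{foliation}). This is the one deep result we quote; it holds for every orientation preserving homeomorphism and says nothing about entropy. No result of \cite{FH}, \cite{LT} or \cite{LT2} is assumed. The savings come from three places.

First, we follow an orbit relative to just one leaf and one fixed point. The resulting surface is a thrice punctured sphere, and its reflection symmetry shows that any variation in a recurrent itinerary produces exponentially many itineraries. This one count (Section~\ref{sec:words}) replaces both the entropy criterion and the Poincar\'e--Bendixson theorem. Second, we never construct invariant annuli from a foliation. We only place $U_W$ inside an annulus made of leaves, which need not be invariant. Then $U_W$ cannot separate three fixed points from one another, and (1) and (2) follow by plane topology (Section~\ref{sec:annuli}). Third, a failure of (4), examined with two isotopies that differ by a full turn, yields an integer strictly between $-1$ and $0$ (Section~\ref{sec:frontier}).

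Several ideas are borrowed and are reproved here. From \cite{LT} we take the splicing of trajectories, the intermediate goal stated as Corollary~\ref{simple}, the use of isotopies fixing chosen points, and Lemmas~\ref{access} and~\ref{invariant}. From \cite{FH} we take the use of parallel and anti-parallel lifts in Lemma~\ref{free}.

\medskip
Applying Theorem~\ref{main} to iterates gives the finer structure described in \cite[Theorems 1.4 and 1.5]{FH}; see also \cite[Theorem A]{LT2}. An {\em annular compactification} of $U\in\cA$ is a closed annulus with interior $U$ to which $f|_U$ extends as a homeomorphism $f_c$, prime ends being used at each component of $S^2\setminus U$ that is not a point. For the smooth maps of \cite{FH} it exists, since one can blow up the remaining components.

\begin{thm}\label{rotation}
Let $g$ be a homeomorphism of the closed annulus $\A$ that is isotopic to the identity and that satisfies the Standing Hypothesis once each boundary circle is collapsed to a point; for instance, $g=f_c$.
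\begin{enumerate}
\item The rotation number $\rho(x)$ exists at every $x\in\A$, and $\rho$ is continuous.
\item Each component $C$ of a level set of $\rho$ is invariant. If $C$ contains no boundary circle, then $\A\setminus C$ has exactly two components, each containing a boundary circle.
\item If $g=f_c$, where $f$ has at least three fixed points and preserves a finite measure of full support, then $\rho$ is not constant.
\end{enumerate}
\end{thm}

\section{Planar topology and transverse foliations}

{\em Recurrent} always means recurrent in both time directions. By Baire's theorem the recurrent points are dense, so the iterates of $f$ also satisfy the Standing Hypothesis. The set $\W_0$ is open and invariant, and it contains every point whose $\alpha$- or $\omega$-limit set meets $\M$. In particular it is dense in $\M$.

A {\em half-plane} is the closure of one side of a properly embedded line in a plane. Finitely many disjoint half-planes are cyclically ordered at infinity, and the Jordan curve theorem gives the following.

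\medskip
\noindent{\bf Crossing principle.} {\em If $H_1,H_2,H_3,H_4$ are disjoint half-planes in this cyclic order, then every path connected set containing $H_1\cup H_3$ meets every path connected set containing $H_2\cup H_4$.}

\begin{thm}[{Franks \cite[Proposition 1.3]{Fr}}]\label{chains}
Let $h$ be an orientation preserving homeomorphism of the plane without fixed points. There is no cycle of free disks $D_0,\dots,D_r=D_0$, $r\ge1$, any two equal or disjoint, in which each $D_{i+1}$ meets a positive iterate of $D_i$.
\end{thm}

We use two immediate consequences.
\begin{itemize}
\item[(B1)] The $h$-iterates of a free disk are pairwise disjoint. Hence every $f$-invariant open disk contains a fixed point.
\item[(B2)] Suppose that $T$ commutes with $h$, that $D$ is a free disk, and that the disks $T^j(D)$ are pairwise disjoint. Then the integers $j$ for which $T^j(D)$ meets a positive iterate of $D$ are non-zero and all have the same sign.
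\end{itemize}

An {\em isotopy} will mean an isotopy of $S^2$ from the identity to $f$. Given at most three fixed points of $f$, some isotopy fixes them all: compose any isotopy with a suitable loop of M\"obius transformations. A path is {\em transverse} to an oriented foliation if it locally crosses the leaves from right to left.

\begin{thm}[{B\'eguin--Crovisier--Le Roux \cite[Corollary 1.3]{BCL}, Le Calvez \cite{LC}}]\label{foliation}
Suppose that an isotopy fixes a non-empty finite set $Z_0$ pointwise. Then there are a closed set $Z\supset Z_0$, an isotopy $I$ fixing $Z$ pointwise, and an oriented topological foliation $\F$ of $S^2\setminus Z$ such that:
\begin{enumerate}
\item the paths of a point of $S^2\setminus Z_0$ under the two isotopies are homotopic rel endpoints in $S^2\setminus Z_0$;
\item the path of a point of $S^2\setminus Z$ under $I$ is homotopic rel endpoints in $S^2\setminus Z$ to a transverse path.
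\end{enumerate}
\end{thm}

Fix such a triple $(I,Z,\F)$. Concatenating the transverse paths along the orbit of $x\notin Z$ gives the {\em trajectory} of $x$. We say that $x$ {\em crosses} the leaves met by its trajectory. The leaves are the orbits of a continuous flow, so a transverse path can be slid along them. In particular, a transverse path whose endpoints are on the same leaf can be closed to a transverse loop without changing the leaves it meets.

On the universal cover of a component of $S^2\setminus Z$, the isotopy determines a lift $\ti f$ that commutes with the covering translations. A lifted leaf $\lambda$ is a properly embedded line. It bounds half-planes $L(\lambda)$ on its left and $R(\lambda)$ on its right, and
\begin{equation}\label{push}
\ti f(L(\lambda))\subset\Int L(\lambda),\qquad \ti f^{-1}(R(\lambda))\subset\Int R(\lambda).
\end{equation}
Thus $\ti f$ has no fixed point, and the trajectory from $\ti x$ to $\ti f^n(\ti x)$ meets $\lambda$ if and only if $\ti x\in R(\lambda)$ and $\ti f^n(\ti x)\in L(\lambda)$. Allowing one more iterate at each end, we obtain:

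\medskip
\noindent{\bf Stability.} {\em All the leaves met by a compact piece of the trajectory of $\ti x$ are crossed by every point sufficiently near $\ti x$.}
\medskip

In particular, a recurrent point repeats each finite part of its itinerary infinitely often in both time directions.

For a loop $\Gamma$ let $w_\Gamma:S^2\setminus\Gamma\to\Z$ be its winding number function, defined up to an additive constant, and put $\lk_{p,q}(\Gamma)=w_\Gamma(q)-w_\Gamma(p)$. We choose the sign so that, for transverse $\Gamma$, the function $w_\Gamma$ increases along a leaf by one for each crossing. The next lemma is Le Calvez's observation that $\F$ is gradient-like \cite{LC}.

\begin{lemma}\label{proper}
Each leaf $\phi$ is a properly embedded line in $S^2\setminus Z$. Its limit sets $\alpha(\phi)$ and $\omega(\phi)$ are disjoint continua in $Z$.
\end{lemma}

\begin{proof}
Let $y\notin Z$. A recurrent point near $y$ crosses the leaf of $y$ repeatedly, so there is a transverse loop $\Gamma$ through $y$. As $\Gamma$ is a finite union of graphs in flow boxes, $w_\Gamma$ is bounded. Each leaf therefore crosses $\Gamma$ finitely often. Hence the leaf of $y$ is not closed, and no leaf has $y$ in a limit set. Finally, $w_\Gamma$ takes different values on the two limit sets of the leaf of $y$.
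\end{proof}

For a loop $\Gamma$ in $S^2\setminus Z$ put $\Gamma\cdot\phi=w_\Gamma(\omega(\phi))-w_\Gamma(\alpha(\phi))$. This depends only on the homology class of $\Gamma$. If $\Gamma$ is transverse, it is the number of times that $\Gamma$ crosses $\phi$.

\begin{lemma}\label{linking}
Suppose that an isotopy fixes $p\ne q$ and that $B$ is an invariant open disk containing neither. There is an integer $t$ such that every loop obtained by following a point of $B$ for $n$ iterates and closing up in $B$ has $\lk_{p,q}=nt$. If the isotopy fixes a point of $B$, then $t=0$.
\end{lemma}

\begin{proof}
In the universal cover of $S^2\setminus\{p,q\}$, with generating translation $T$, the lift of $f$ given by the isotopy sends a lift $\ti B$ to some $T^t(\ti B)$.
\end{proof}

\section{An intermediate proposition}

A {\em section} is a transverse loop $\Gamma$ that crosses each leaf at most once. It is a simple closed curve. The leaves that meet it fill an open annulus $A(\Gamma)\cong\Gamma\times\R$ in $S^2\setminus Z$, in which they are the vertical lines.

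If a free disk $D$ contains $x$ and $f^n(x)$, with $n>0$, then following $x$ for $n$ iterates and closing up in $D$ gives a {\em return loop of length $n$} for $x$. The following statement is all that we need from the entropy hypothesis.

\begin{prop}\label{intermediate}
Let $(I,Z,\F)$ be as in Theorem~\ref{foliation} and let $W$ be a component of $\W_0$. There is a section $\Gamma_W$ such that:
\begin{enumerate}
\item each recurrent point of $W$ crosses exactly the leaves of $A(\Gamma_W)$;
\item each return loop of such a point is freely homotopic in $S^2\setminus Z$ to a positive power of $\Gamma_W$;
\item the trajectory of each point of $\overline W\cap\M$ lies in $A(\Gamma_W)$.
\end{enumerate}
\end{prop}

The proof occupies the next two sections, in which $(I,Z,\F)$ is fixed.

\section{Words in two letters}\label{sec:words}

\begin{lemma}\label{constant}
Suppose that $x\notin Z$ is recurrent and crosses the leaf $\phi$. Let $\Gamma_j$, $j\in\Z$, be the loops obtained by closing up the pieces of its trajectory between successive crossings of $\phi$. For every leaf $\psi$, the number $\Gamma_j\cdot\psi$ is independent of $j$.
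\end{lemma}

\begin{proof}
Normalize $w_{\Gamma_j}$ to vanish on $\alpha(\phi)$. It suffices to show that $w_{\Gamma_j}(c)$ is independent of $j$ for each $c\in Z$. Suppose that this fails for some $c$.

\medskip
\noindent{\em Step 1: three punctures.}
The component $B$ of $S^2\setminus(\alpha(\phi)\cup\omega(\phi))$ containing $\phi$ is an open annulus, and $\phi$ joins its ends. It contains the loops $\Gamma_j$ and is preserved by $I$. On the two components of $S^2\setminus B$ the function $w_{\Gamma_j}$ equals $0$ and $1$ for every $j$, so $c\in B$. Collapse these two components to points. We obtain a sphere $S$ with an induced isotopy and an induced homeomorphism, still called $f$. It has zero entropy because it is a factor of the original map. Identify $S$ with the Riemann sphere so that $\phi$ is the negative real axis and $c=1$.

For the rest of this proof, lifts are taken to the universal cover $\mathbb H$ of $\mathbb C\setminus\{0,1\}$, and $\ti f$ is the lift given by the isotopy. The lifts of $\phi$ form a locally finite family of disjoint geodesics, permuted simply transitively by the covering group. They satisfy \eqref{push}, because each point of $\mathbb H$ either is joined to its image by a transverse path, or is fixed and lies on no lift of $\phi$. Use the upper half-plane model, with one lift $\lambda_0$ equal to the imaginary axis and $L(\lambda_0)=\{\operatorname{Re}\ge0\}$.

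\medskip
\noindent{\em Step 2: two letters.}
Let $E$ be the set of covering translations $g$ for which some path leaves $\lambda_0$ on its left, reaches $g\lambda_0$ from its right, and meets no lift of $\phi$ in between. The half-planes $L(g\lambda_0)$, $g\in E$, are disjoint. Order $E$ by their positions along $[0,\infty]$.

Such a path projects to a path from one side of the slit $\phi$ to the other. The complement of the slit in $\mathbb C\setminus\{0,1\}$ is a once punctured disk, so $g$ is determined by the winding number about $1$ of this path, closed up along $\phi$. Applying complex conjugation and then reversing the path preserves its initial side, its final side and this winding number. Conjugation lifts to $\iota(\zeta)=-\bar\zeta$, so $\iota g\iota=g^{-1}$ for $g\in E$. Therefore
\begin{equation}\label{mirror}
R(g^{-1}\lambda_0)=\iota\big(L(g\lambda_0)\big)\qquad(g\in E).
\end{equation}

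A {\em chain} is a sequence of lifts $h\lambda_0,\ hg_1\lambda_0,\ \dots,\ hg_1\cdots g_l\lambda_0$ with {\em steps} $g_i\in E$. The lifts of $\phi$ crossed successively by a trajectory form a chain. In the bi-infinite chain of $x$, the step corresponding to $\Gamma_j$ determines $w_{\Gamma_j}(c)$, so the steps are not all equal. Split $E$ into an initial segment $E_0$ and a final segment $E_1$, each containing one of these steps. Recording the segment in which each step lies assigns to every chain a word in the letters $0$ and $1$.

Say that a word is {\em realized in time $n$} if some chain with this word, with first line $\lambda$ and last line $\mu$, satisfies $\ti f^n(R(\lambda))\cap L(\mu)\ne\emptyset$. By \eqref{push} it is then realized in every longer time.

\medskip
\noindent{\em Step 3: splicing.}
We claim that {\em if $u01$ is realized in time $n$ and $10v$ is realized in time $m$, then $u00v$ is realized in time $n+m$.} This is a special case of \cite[Proposition 20]{LT}.

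Translate the two chains so that in each the line between the two displayed letters is $\lambda_0$. Let $R,L$ and $R',L'$ be the half-planes to the right of their first lines and to the left of their last lines. By \eqref{mirror} these four half-planes are disjoint and occur along the real axis in the order $R',R,L',L$. The set $\ti f^n(R)\cup L$ is path connected and contains $R\cup L$. The set $R'\cup\ti f^{-m}(L')$ is path connected and contains $R'\cup L'$. By the crossing principle they meet. But $L\cap R'=\emptyset$, and \eqref{push} gives
\[
\ti f^n(R)\cap R'\subset\ti f^n(R\cap R')=\emptyset,\qquad
L\cap\ti f^{-m}(L')\subset\ti f^{-m}(L\cap L')=\emptyset .
\]
So $\ti f^n(R)$ meets $\ti f^{-m}(L')$, which proves the claim.

By recurrence each letter occurs infinitely often in the forward word of $x$. Hence there are words $u=0^i$ and $v=0^i1^j0^k$, with $i,j,k\ge1$, such that $1u1$ and $1v1$ are both realized in some time $d$. By the claim, all the words
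\begin{equation}\label{words}
1\,v_1\cdots v_m\,1,\qquad v_1,\dots,v_m\in\{v,uv\},
\end{equation}
are realized in time $2dm$. These $2^m$ words are distinguished by the lengths of their runs of zeros. There is $r\ge3$, independent of $m$, such that none of them has a run of equal letters longer than $r$. Call any word with this property {\em good}.

\medskip
\noindent{\em Step 4: counting.}
Choose $N$ with $2^N>3r+3$ and put $\tau=2dN$. For $y\in S$ let $\word(y)$ be the word of the chain met by a lift of its trajectory from time $0$ to time $\tau$. It is empty if fewer than two lines are met or if $y$ comes from $Z$. Every point $y_0\in S$ has an open neighborhood on which $\word$ either takes at most four values or takes only powers of a single letter as values:
\begin{itemize}
\item If $y_0\notin\{0,1,\infty\}$, local finiteness shows that nearby points have the same chain as $y_0$, except that its first or last line may be lost.
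\item If $y_0=1$, the paths of nearby points under the isotopy avoid $\phi$ up to time $\tau$.
\item If $y_0=0$, these paths stay in the punctured unit disk up to time $\tau$. The lifts of $\phi$ that meet a component of the preimage of this punctured disk form a chain whose steps are all equal. The case $y_0=\infty$ is the same.
\end{itemize}
Let $\mathcal O$ be a finite cover of $S$ by such neighborhoods. On each of them at most $r+1$ values of $\word$ are good, and the values have at most $C$ good subwords in all, for some constant $C$.

Take $m=Ns$. Each word \eqref{words} is realized in time $s\tau$, so for some $y$ it is a subword of
\[
\word(y)\;e_1\,\word(f^\tau y)\;e_2\,\cdots\,e_{s-1}\,\word(f^{(s-1)\tau}y),
\]
where each $e_t$ is a letter or is empty. Suppose that $y$ lies in a given element of the cover $\bigvee_{t=0}^{s-1}f^{-t\tau}\mathcal O$. There are at most $s^2$ choices for the first and last blocks involved, $C^2$ for the parts taken from those blocks, $r+1$ for each block in between, and $3$ for each $e_t$. Since $f^\tau$ has zero entropy, the cover has a subcover with $e^{o(s)}$ elements. Thus
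\[
2^{Ns}\le s^2C^2(3r+3)^s\,e^{o(s)},
\]
which is false for large $s$.
\end{proof}

\begin{cor}\label{simple}
For each recurrent $x\notin Z$ there is a section $\Gamma_x$ such that $x$ crosses exactly the leaves of $A(\Gamma_x)$.
\end{cor}

\begin{proof}
Let $\phi\ne\psi$ be leaves crossed by $x$. By Lemma~\ref{constant}, the number of crossings of $\psi$ between successive crossings of $\phi$ is a constant $n(\phi,\psi)\ge1$. If it were at least $2$, then $n(\psi,\phi)$ would be $0$. So $\Gamma_0$ meets every leaf crossed by $x$ exactly once, and it meets no other leaf.
\end{proof}

\section{Proof of Proposition~\ref{intermediate}}

The next lemma is the counterpart of \cite[Corollary 12.3]{FH}. The crossing principle takes the place of homotopy Brouwer theory.

\begin{lemma}\label{free}
Each return loop of a recurrent point $x\in\M$ is freely homotopic in $S^2\setminus Z$ to a positive power of $\Gamma_x$.
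\end{lemma}

\begin{proof}
We work in the universal cover of the component of $S^2\setminus Z$ containing $x$. The lifts of $\Gamma_x$ form a locally finite family of disjoint oriented lines, one in each component of the preimage of $A(\Gamma_x)$. Call these components {\em strips}. Each strip contains an $\ti f$-orbit that crosses all its leaves, namely a lift of the orbit of $x$.

Let $D$ be a free disk containing $x$ and $f^n(x)$, and let $x_1,x_2$ be the lifts of these points to a lift $\ti D$. Suppose first that they lie in the same strip, and let $T$ be the positive generator of its stabilizer. Then $\ti f^n(x_1)=T^j(x_2)$ for some $j$, and the return loop is homotopic to $\Gamma_x^j$. A late return of $x$ close to itself lifts to a visit of $x_1$ to $T^{j'}(\ti D)$ with $j'>0$. So $j>0$ by (B2).

It remains to exclude the possibility that $x_1,x_2$ lie in different strips. Let $\gamma_1,\gamma_2$ be the lifts of $\Gamma_x$ in these strips. Call two lifts {\em parallel} if the region between them is to the left of one and to the right of the other, and {\em anti-parallel} otherwise. Since $\Gamma_x$ separates $S^2$, two lifts not separated by a third are anti-parallel. So if $\gamma_1$ and $\gamma_2$ are parallel, they are separated by a lift $\gamma_3$ anti-parallel to both.

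For each of these two or three lines $\gamma_i$, let $L_i$ be the left half-plane of a leaf far forward along $\gamma_i$, and let $R_i$ be the right half-plane of a leaf far backward. The lifts of any one leaf are locally finite by Lemma~\ref{proper}, so these half-planes can be made to miss any given compact set. We make them miss an arc $\sigma\subset\ti D$ from $x_1$ to $x_2$, and a point of each of the lines. Then $L_i$ and $R_i$ miss $\gamma_j$ for $j\ne i$, because their boundaries do. No two of the half-planes are nested or cover the plane, so they are disjoint. Their cyclic order is that of the ends of the lines.

The arcs $\sigma_k=\ti f^k(\sigma)$ are disjoint by (B1). By \eqref{push}, $\sigma_k$ misses every $R_i$ if $k\ge0$ and every $L_i$ if $k\le0$. Choose $k_0>0$ so that, for $k\ge k_0$, the arc $\sigma_k$ joins $L_1$ to $L_2$ and $\sigma_{-k}$ joins $R_1$ to $R_2$. The sets
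\[
X^+=L_1\cup L_2\cup\sigma_{k_0},\qquad X^-=R_1\cup R_2\cup\bigcup_{k\ge k_0}\sigma_{-k}
\]
are disjoint and path connected. If $\gamma_1$ and $\gamma_2$ are anti-parallel, the cyclic order is $L_1,R_2,L_2,R_1$, contrary to the crossing principle.

Otherwise the cyclic order is $L_1,R_3,L_2,R_2,L_3,R_1$. Note that $X^+$ misses $R_3$ and $X^-$ misses $L_3$. Let $Q$ be the path component of the complement of $X^-$ that contains $X^+$. Since $\ti f^{-1}(X^-)\subset X^-$ and $\ti f(L_1)\subset L_1$, we have $\ti f(Q)\subset Q$. The crossing principle for $L_1,R_2,L_3,R_1$ shows that $Q$ misses $L_3$.

On the other hand $R_3\subset Q$. Indeed, take a path from a point of $R_3$ that stops when it first meets the closed set $X^+$. If it met $X^-$, we could join $R_3$ to $R_2$ in the complement of $X^+$, contrary to the crossing principle for $L_1,R_3,L_2,R_2$. So no orbit goes from $R_3$ to $L_3$. This is absurd, since the strip of $\gamma_3$ contains such an orbit.
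\end{proof}

\begin{proof}[Proof of Proposition~\ref{intermediate}]
Given $z\in W$, choose a free disk $D$ and $n>0$ with $z,f^n(z)\in D$, and let $V\subset D\cap f^{-n}(D)$ be a connected open neighborhood of $z$. The resulting return loops of the points of $V$ are all freely homotopic to a single loop $\ell$. By Lemma~\ref{free}, for each recurrent $x\in V$ the annulus $A(\Gamma_x)$ is the union of the leaves $\phi$ with $\ell\cdot\phi\ne0$. Since $W$ is connected and the recurrent points are dense, $A(\Gamma_x)$ is the same for all recurrent $x\in W$. This gives (1) and (2). By stability, a leaf crossed by a point of $\overline W\cap\M$ is also crossed by recurrent points of $W$. This gives (3).
\end{proof}

\section{The annuli $U_W$}\label{sec:annuli}

For an invariant open set $O\subset\M$, define $\W_0(O)$ in the same way as $\W_0$ but using only free disks in $O$. It is open and invariant, and it contains the recurrent points of $O$. The first two lemmas follow \cite[Section 7]{LT}.

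\begin{lemma}\label{access}
Let $H\subset O$ be open, connected and free. Suppose that the orbit of $z\in O$ misses $H$, and that $z$ and $f^n(z)$ are accessible from $H$ for some $n\ge2$. Then $z\in\W_0(O)$.
\end{lemma}

\begin{proof}
We may assume that $z$ is not periodic. An arc from $z$ to $f^n(z)$ with interior in $H$ is then free, so it lies in a free disk in $O$.
\end{proof}

\begin{lemma}\label{invariant}
If $O$ is connected, each component of $\W_0(O)$ is invariant. Each component of $\W_0$ is invariant.
\end{lemma}

\begin{proof}
A component $H$ of $\W_0(O)$ is periodic, since no point wanders. If its least period $n$ is at least $2$, then $H$ is free and $H\ne O$. So some $z\in O\cap\partial H$ is accessible from $H$, as is $f^n(z)$. The orbit of $z$ misses $\W_0(O)$, contrary to Lemma~\ref{access}. The second assertion follows from the theorem of Brown and Kister \cite{BK} that an orientation preserving homeomorphism of $S^2$ preserves each component of the complement of its fixed set.
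\end{proof}

\begin{lemma}\label{contained}
Every invariant open annulus $O\subset\M$ is contained in some $U_W$.
\end{lemma}

\begin{proof}
The set $\W_0(O)\subset\W_0$ is dense in $O$, so it suffices to show that it is connected. Suppose that it has distinct components $W_1$ and $W_2$. Each $W_i$ is invariant and contains a simple closed curve $\gamma_i$ that is essential in $O$. Otherwise, adding to $W_i$ the disks in $O$ bounded by its simple closed curves would give an invariant open disk in $\M$, contrary to (B1).

Let $Y$ be the component of $O\setminus W_1$ that contains $W_2$. Its frontier in $O$ is non-empty, invariant and contained in $Y\cap\partial W_1$. Now $Y$ lies on the side of $\gamma_1$ containing $\gamma_2$, while $\overline{W_1}\cap O$ lies on the side of $\gamma_2$ containing $\gamma_1$. The frontier therefore lies between the two curves and is compact. So it contains a recurrent point, which is impossible because $\partial W_1$ misses $\W_0(O)$.
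\end{proof}

\begin{prop}\label{annulus}
Each $U_W$ is an invariant open annulus, and both components of its complement contain fixed points.
\end{prop}

\begin{proof}
The open set $U=U_W$ is invariant, and it is connected because $W\subset U\subset\overline W$. Given any three fixed points, choose $(I,Z,\F)$ so that $Z$ contains them. By Proposition~\ref{intermediate}(3), $U$ lies in the annulus $A(\Gamma_W)\subset S^2\setminus Z$. Two of the three points lie in the same complementary component of this annulus, and hence of $U$.

So only one or two components of $S^2\setminus U$ meet the non-empty set $\Fix(f)$. The complement $O$ of their union is an invariant open disk or annulus with $U\subset O\subset\M$. By (B1) it is an annulus. The sets $U_W$ are pairwise disjoint, so Lemma~\ref{contained} gives $O=U$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:frontier}

We deduce item (4) from the following stronger fact: $f$ acts properly on the frontier of $U_W$ in $\M$.

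\begin{prop}\label{frontier}
Let $U=U_W$. There do not exist points $z_k,z,z'\in\partial U\cap\M$ and integers $n_k\to+\infty$ with $z_k\to z$ and $f^{n_k}(z_k)\to z'$.
\end{prop}

\begin{proof}
Suppose that they exist. Let $K$ and $K'$ be the components of $S^2\setminus U$, with $z\in K$. Both are invariant, and we may assume that $z_k\in K$. Since $z\in\partial W$ is not in $\W_0$, its $\omega$-limit set consists of fixed points. Choose $q\in\omega(z)\subset K\cap\overline U$ and a fixed point $p\in K'$.

\medskip
\noindent{\em Two isotopies.}
Take an isotopy fixing $p$ and $q$, and compose it with $m$ full turns about these points, so that $\lk_{p,q}$ of each return loop of length $n$ increases by $mn$. Theorem~\ref{foliation} gives a triple $(I_m,Z_m,\F_m)$ with the same values of $\lk_{p,q}$. Let $\Gamma_m$ be the section associated to $W$ for this triple. As $U\subset A(\Gamma_m)\subset S^2\setminus\{p,q\}$, one complementary component of $A(\Gamma_m)$ lies in $K$ and contains $q$, and the other lies in $K'$ and contains $p$. Thus $\epsilon_m=\lk_{p,q}(\Gamma_m)$ is $\pm1$.

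Apply Proposition~\ref{intermediate}(2) to one return of a recurrent point of $W$. It shows that $\epsilon_m$ is the sign of $a+mn$, where $a$ and $n>0$ do not depend on $m$. After shifting the index we have
\[
\epsilon_0=-1,\qquad\epsilon_1=1 .
\]
From now on $m\in\{0,1\}$.

\medskip
\noindent{\em A recurrent point outside $U$.}
Identify the circle of leaves of $A(\Gamma_m)$ with $\R/\Z$. Let $J_m$ be the closure in this circle of the set of leaves met by the forward trajectory of $z$; it is a compact arc or the whole circle. For $u\in\overline W\cap\M$ let $\delta(u)>0$ be the advance in the circle along the trajectory from $u$ to $f(u)$. This is defined by Proposition~\ref{intermediate}(3) and is continuous in $u$. Hence
\[
\liminf_{k\to\infty}\ \sum_{i=0}^{n_k}\delta(f^iz_k)\ \ge\ \sum_{i=0}^{\infty}\delta(f^iz)+\delta(z').
\]
Whether or not the series converges, it follows that for large $k$ the trajectory of $z_k$ from time $-1$ to time $n_k+1$ meets every leaf of $J_m$. Fix one such $k$ for both values of $m$.

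Since $z_k\in\M\setminus U$, no neighborhood of $z_k$ lies in $\overline U=\overline W$. By stability there is a recurrent point $y\in\M\setminus(\overline U\cup K')$ near $z_k$ that crosses every leaf of $J_m$, for both values of $m$. Let $W'$ be the component of $\W_0$ containing $y$. The component $B$ of $S^2\setminus\overline U$ containing $y$ is an open disk in $K$, and it is invariant because it contains $W'$. It contains neither $p$ nor $q$.

Choose a return of $y$, at some time $n'$, to a free disk in $B$, and let $\ell_m$ be the return loop for $I_m$. By Lemma~\ref{linking} there is an integer $t$ with
\begin{equation}\label{integer}
\lk_{p,q}(\ell_m)=n'(t+m).
\end{equation}

\medskip
\noindent{\em Comparison of signs.}
Let $\Gamma_m'$ be the section associated to $W'$, so that $\ell_m$ is homotopic to a positive power of $\Gamma_m'$. It meets all the leaves of $J_m$, and we slide it to coincide with $\Gamma_m$ on them. Normalize the winding number functions $w$ and $w'$ of $\Gamma_m$ and $\Gamma_m'$ to take the values $0$ and $1$. On a leaf of $J_m$, both are $0$ before the common crossing and $1$ after it. So they agree at every point of $Z_m$ in the closure of the union of these leaves.

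One such point is $q\in\omega(z)$. Another is any point $p'$ in the limit set of a leaf of $J_m$ on the side of $\Gamma_m$ containing $p$; here $p'\in K'$ and $w(p')=w(p)$. The invariant disk $S^2\setminus K'$ contains $B$ and $q$ but neither $p$ nor $p'$. Lemma~\ref{linking} therefore gives $\lk_{p,p'}(\ell_m)=0$, and so $w'(p')=w'(p)$. We conclude that
\[
\lk_{p,q}(\Gamma_m')=w'(q)-w'(p')=w(q)-w(p')=\epsilon_m .
\]
By \eqref{integer}, the sign of $t+m$ is $\epsilon_m$. Thus $t<0<t+1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\cA$ be the family of the sets $U_W$. They are open and disjoint, so $\cA$ is countable. They are invariant annuli by Proposition~\ref{annulus}. Item (1) holds by definition, and (2) follows from Lemma~\ref{contained}.

Consider a partition of $\Fix(f)$ into two closed sets. Choose disjoint open neighborhoods $O_1,O_2$ of them with $f(O_1)\cap O_2=f(O_2)\cap O_1=\emptyset$. If $z\notin\W$, then $\omega(z)\subset\Fix(f)$. So the forward orbit of $z$ eventually stays in $O_1\cup O_2$, and hence in a single $O_{i(z)}$. Any two components of the compact set $\Fix(f)$ are separated by such a partition, so $\omega(z)$ lies in one component.

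Now let $z\in\partial U\cap\M$, with $U\in\cA$. The set $S^2\setminus(O_1\cup O_2)$ is a compact subset of $\M$. Proposition~\ref{frontier} therefore gives a neighborhood $V$ of $z$ in $\partial U\cap\M$ and an integer $n_0$ with $f^n(V)\subset O_1\cup O_2$ for all $n\ge n_0$. On $V$ the index $i$ is determined by the position at time $n_0$. So $i$ is locally constant on $\partial U\cap\M$. As this holds for every partition, $F_+$ is constant on the components of $\partial U\cap\M$. The same arguments for $f^{-1}$ complete the proof of (3) and (4).
\end{proof}

\section{Rotation numbers}

Let $g$ be as in Theorem~\ref{rotation}. Fix a lift $\ti g$ to $\R\times[0,1]$ and let $T$ be the unit translation. The rotation number $\rho(x)\in\R$ is the common limit, as $n\to\pm\infty$, of the first coordinate of $(\ti g^n(\ti x)-\ti x)/n$. We call these quotients the {\em averages} of $x$. For an invariant probability measure $\nu$ let $\rho(\nu)$ be the mean horizontal displacement. We recall the form of the Poincar\'e--Birkhoff argument given in \cite{Fr}.

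\begin{lemma}\label{PB}
Let $O$ be an invariant essential annulus that is open in $\A$ and may contain boundary circles. Let $r=a/b$ be rational, with $b>0$, and suppose that $h=T^{-a}\ti g^b$ has no fixed point over $O\setminus\partial\A$. Then $\rho(\nu)-r$ is non-zero and has the same sign for all ergodic $\nu$ carried by $O$, except that it may vanish for measures on $\partial\A$.
\end{lemma}

\begin{proof}
A disk in $O\setminus\partial\A$ whose lifts are free for $h$ returns to itself under $g^b$, so (B2) assigns it a sign. A smaller disk has the same sign, so by connectedness all such disks have the same sign. If $\nu$ is carried by $O\setminus\partial\A$, a typical point returns to a small disk with positive frequency, and each return moves it at least one fundamental domain in that direction. If $\nu$ is carried by a boundary circle and $\rho(\nu)\ne r$, take a small half-disk at a recurrent point of the circle. Its interior has free lifts and has returns with the sign of $\rho(\nu)-r$.
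\end{proof}

\begin{lemma}\label{cover}
The annulus $\A$ is covered by relatively open invariant essential annuli, on each of which all limit points of the averages lie in an interval of length $6$.
\end{lemma}

\begin{proof}
For each $j\in\Z$ choose a rational $r_j=a/b\in(j,j+1)$ that is not the rotation number of a boundary circle. Let $\Pi_j$ be the projection of $\Fix(T^{-a}\ti g^b)$. Only finitely many $\Pi_j$ are non-empty, so their union is a compact set of interior periodic points, none of them fixed. It is therefore covered by finitely many annuli $V_1,\dots,V_m$ of Theorem~\ref{main}, each of which meets it. Each $V_i$ is essential in $\A$. Otherwise it would lie in an invariant open disk in $\Int\A$, where periodic points have integer rotation numbers, as in Lemma~\ref{linking}. By Lemma~\ref{PB} for integer $r$, each $V_i$ meets only one $\Pi_j$.

Number the $V_i$ from bottom to top, and let $V_i^-$ and $V_i^+$ be the lower and upper components of $\A\setminus V_i$. Put $V_i^-=\emptyset$ for $i\le0$ and $V_i^+=\emptyset$ for $i>m$. The invariant annuli $O_i=\A\setminus(V_i^-\cup V_{i+1}^+)$, $0\le i\le m$, cover $\A$. The closure of $O_i$ lies in the annulus $\A\setminus(V_{i-1}^-\cup V_{i+2}^+)$, which meets at most four of the sets $\Pi_j$. By Lemma~\ref{PB}, at most four of the $r_j$ lie strictly between the rotation numbers of two ergodic measures on $\overline{O_i}$. So the rotation numbers of all invariant measures on $\overline{O_i}$ lie in an interval of length $6$. Every limit point of the averages of a point of $O_i$ is such a number.
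\end{proof}

\begin{proof}[Proof of Theorem~\ref{rotation}]
Apply Lemma~\ref{cover} to $g^q$. For every $q\ge1$, each point has a neighborhood that is a $g^q$-invariant essential annulus, and on which all limit points of the averages for $g$ lie in an interval of length $6/q$. This proves (1).

For (2), let $C$ be a component of $\rho^{-1}(t)$. As in \cite[Proposition 4.3]{QWY}, which treats irrational $t$, we write $C$ as the nested intersection of the components $C_\varepsilon\supset C$ of the sets $\{|\rho-t|\le\varepsilon\}$. For all large $q$, the set $C_\varepsilon$ contains a $g^q$-invariant essential annulus. Being a component of an invariant set, it is invariant under $g^q$ and $g^{q+1}$, and hence under $g$. It also meets every path joining the boundary circles. Both properties pass to $C$.

If $C$ contains no boundary circle, it misses both and separates them. Any further component of $\A\setminus C$ would be an open disk in $\Int\A$. It would contain a component of a level set, and that component could not separate the boundary circles. This proves (2).

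For (3), there is an ergodic measure carried by $U$, and by Lemma~\ref{PB} its rotation number is not an integer. Since $f$ has three fixed points, some component $K$ of $S^2\setminus U$ is not a point. It suffices to show that $f_c$ has a fixed point on the corresponding circle $\Sigma$ of prime ends. Suppose not, and cover $\Sigma$ by finitely many relatively open free half-disks. Recall that an arc in $U$ landing at a point of $K$ converges to a point of $\Sigma$, and that different landing points give different prime ends.

Let $z\in K$ be accessible from $U$, with corresponding prime end $\xi$. One of the half-disks contains $f_c^i(\xi)$ and $f_c^j(\xi)$ for some $i<j$, and necessarily $j-i\ge2$. If $z$ were not fixed, Lemma~\ref{access} would put $z$ in $\W_0$, which misses $\partial U$. So every accessible point is fixed.

Take distinct accessible points $z,z'\in K$, with prime ends $\xi,\xi'$. Using an access arc to $z$ and its image, we obtain an arc in $U$ from $\xi$ to $f_c(\xi)$ that closes up at $z$ to a Jordan curve $J\subset S^2$. Since $f_c$ has no fixed point on $\Sigma$, the orbit of $\xi'$ meets both components of $\Sigma\setminus\{\xi,f_c(\xi)\}$. So $z'$ is in the closure of both sides of $J$, although $z'\notin J$. This contradiction completes the proof.
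\end{proof}

\end{document}
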